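# One induction for relative left properness and derived base change of generalized props

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackney, Robertson and Yau proved that props over a shrinkable pasting scheme are relatively left proper, and that their homotopy theory is invariant under weak symmetric monoidal Quillen equivalences. We deduce both theorems from one short induction. The idea is to regard a comparison map between two props as a single prop in a glued monoidal category. There, being a weak equivalence between cofibrant objects is a property of one object, and every operation used in attaching a cell preserves it.

## 1. The theorems

### Setting

We follow [HRY17, YJ15]. Graphs are connected, directed and colored, and may have legs. The inputs and outputs of a graph and of each vertex carry orderings, called *listings*. These determine profiles $\partial G$ and $\partial v$. Strict isomorphisms preserve listings, and weak isomorphisms need not. The vertexless graphs are the edges $\uparrow_c$ and the loops $\circlearrowright_c$.

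A *pasting scheme* $\mathcal G$ consists of a groupoid $S$ of profiles and a class of graphs with profiles in $S$, closed under weak isomorphism and substitution. It contains the edges $\uparrow_c$, the corollas, and the corollas extended by a unary vertex on each leg. A *prop* is an algebra over the colored operad $\mathsf{Op}^{\mathcal G}$, whose operations are the strict isomorphism classes of graphs in $\mathcal G$ with ordered vertices. Thus a prop $A$ has an underlying $S$-diagram and composition maps $\bigotimes_{v}A(\partial v)\to A(\partial G)$. These are natural in weak isomorphisms and associative for substitution.

Shrinking a set $E$ of ordinary internal edges of $G\in\mathcal G$ exhibits $G$ as a substitution $(G/E)\{H_u\}$. The scheme is *shrinkable* if this decomposition always lies in $\mathcal G$. The examples in [HRY17] are the schemes for wheeled properads, wheeled operads, dioperads, operads and categories.

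Definition 3.2 of [HRY17] mentions only the factor $G/E$. However, the filtration there composes along the graphs $H_u$, so it needs $H_u\in\mathcal G$, as holds in all five examples. Section 5 shows that Theorem A below is false without this convention, and proves Theorem B with no shrinkability at all.

A *marked graph* is a graph $G\in\mathcal G$ with a possibly empty set $\operatorname{ds}G$ of *distinguished* vertices. The other vertices are *normal*, and
$$A[G]=\bigotimes_{u\text{ normal}}A(\partial u).$$
A marked graph is *reduced* if each edge, legs included, has exactly one normal end.

All base model categories are cofibrantly generated and symmetric monoidal. Diagram categories have the projective model structure. A prop in $\mathcal M$ is *$\Sigma$-cofibrant* if it is cofibrant in $\mathcal M^S$. The pair $(\mathcal M,\mathcal G)$ is *compatible* if:

1. props in $\mathcal M$ admit the transferred model structure, with entrywise weak equivalences and fibrations;
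2. every object of $\mathcal M$ is cofibrant;
3. $A[G]$ is cofibrant in $\mathcal M^{\operatorname{Aut}G}$ for every $\Sigma$-cofibrant $A$ and reduced $G$, where $\operatorname{Aut}G$ is the group of weak automorphisms preserving the marking.

A Quillen pair $L:\mathcal M\rightleftarrows\mathcal N:R$ between categories with cofibrant units is *weak symmetric monoidal* if $R$ is lax symmetric monoidal and the induced maps $L\mathbb 1\to\mathbb 1$ and $L(X\otimes Y)\to LX\otimes LY$ are weak equivalences for cofibrant $X,Y$. Applied entrywise, $R$ gives a functor on props. It has a left adjoint $L^{\mathcal G}$ by the adjoint lifting theorem [Bor94, 4.5.6].

Let $\mathcal G$ be shrinkable. The two main theorems of [HRY17] are the following.

**Theorem A.** *Let $(\mathcal M,\mathcal G)$ be compatible. The pushout of a weak equivalence between $\Sigma$-cofibrant props along a cofibration is a weak equivalence.*

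**Theorem B.** *Let $\mathcal M$ and $\mathcal N$ be compatible with $\mathcal G$. If $(L,R)$ is a weak symmetric monoidal Quillen equivalence, then $(L^{\mathcal G},R)$ is a Quillen equivalence.*

### Previous work

Base change was proved for monoids by Schwede and Shipley [SS03]. Muro proved both theorems for nonsymmetric operads [Mur14], and [HRY16] treats relative left properness of colored operads. Batanin and Berger obtain left properness results for tame polynomial monads [BB17], a method extended in [BDW23], but the monad for wheeled properads is not tame. General base change theorems are due to White and Yau [WY19], Pavlov and Scholbach [PS18], and Carmona [Car24]. They rest on a homotopical analysis of enveloping operads, which Carmona also applies to relative left properness.

The most direct proof of Theorems A and B that I know is the original one. It builds a filtered object, which must then be given a prop structure and identified with a cell attachment. It then runs three inductions over the filtration: for $\Sigma$-cofibrancy, for invariance of pushouts, and for the comparison of $L$ with $L^{\mathcal G}$ [HRY17, 4.13, 4.14, 5.6]. The last two compare two filtrations through ladders and cubes. The last also imports Muro's result on $L$ and iterated pushout products.

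### What is new

We replace the three inductions by one, carried out in the category of triples $(X,Y,X\to RY)$. No map between filtrations has to be constructed, and Muro's result is not needed. The filtration is essentially that of [HRY17] (compare [EM06, §12]). We obtain it by truncating a coequalizer, in the spirit of [Fre09, Ch. 18], so no prop structure has to be built either.

The argument proves a common generalization of the two theorems, Theorem C below. It uses only these consequences of compatibility:

* **(H1)** The unit and the domains of the generating cofibrations are cofibrant.
* **(H2)** Condition 3 holds for the subgroup $\operatorname{Aut}_0G\subseteq\operatorname{Aut}G$ preserving the listings at distinguished vertices.

Condition 3 implies (H2) because restriction to a subgroup preserves cofibrant objects. Indeed, its right adjoint is given by products and so preserves trivial fibrations. In particular, a cofibrant diagram over a groupoid has cofibrant values.

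### Standard facts used

Call a cocomplete symmetric monoidal category a *tensor category* if $\otimes$ preserves colimits in each variable. Then $\otimes$ preserves reflexive coequalizers in all variables jointly. Algebras over an operad in a tensor category are cocomplete, and their reflexive coequalizers and filtered colimits are computed entrywise. Every algebra is a reflexive coequalizer of free ones. See, for example, [Fre09] or [PS18, §3].

Left Quillen functors preserve weak equivalences between cofibrant objects (Ken Brown's lemma). An objectwise weak equivalence between diagrams of cofibrant objects induces a weak equivalence on colimits in two cases: for spans whose left legs are cofibrations, and for continuous well-ordered chains of cofibrations [Hov99, 1.1.12, 5.2.6, §5.1].

## 2. Attaching a cell

This section uses no homotopy theory. Let $\mathcal V$ be a tensor category. The free prop on a family $V=(V(r))_{r\in S}$ is
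$$FV(r)=\operatorname*{colim}_{K}\ \bigotimes_{v\in K}V(\partial v),\tag{1}$$
where $K$ ranges over the groupoid of graphs in $\mathcal G$ of profile $r$ and strict isomorphisms. Fix $s\in S$, and write $F_sZ$ for the free prop on an object $Z$ placed in profile $s$.

**Cutting.** Delete the distinguished vertices of a marked graph $K$, leaving their flags as free ends. The graph falls into connected pieces $H_u$, some of which may be bare edges. Replacing each piece in $K$ by one normal vertex gives a reduced graph $\overline K$ with
$$K=\overline K\{H_u\}.$$
If $\operatorname{ds}K$ is empty, the only piece is $K$, and $\overline K$ is a corolla.

All these graphs lie in $\mathcal G$. Indeed, the pieces with vertices are factors obtained by shrinking the edges of $K$ with two normal ends. When $\operatorname{ds}K\neq\varnothing$, we obtain $\overline K$ by substituting an extended corolla at each distinguished vertex, with the new vertices normal, and then shrinking all edges with two normal ends.

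Conversely, substitute graphs $H_u$ at the normal vertices of a reduced graph $G$. Cutting recovers $G$ and the $H_u$, because each $H_u$ is connected and each edge of $G$ has exactly one normal end. So the decomposition is unique, apart from the choice of the common listing of $u$ and of the legs of $H_u$.

Let $\mathcal R_k$ be the groupoid of reduced graphs with $k$ distinguished vertices, all of profile $s$. Its morphisms are the weak isomorphisms preserving the marking and the listings at distinguished vertices. Write $\partial_!$ for left Kan extension along $\partial:\mathcal R_k\to S$. For a prop $A$, put
$$\Phi_k(Z)=\partial_!\bigl(G\mapsto A[G]\otimes Z^{\otimes\operatorname{ds}G}\bigr)\in\mathcal V^S .$$
The objects of $\mathcal R_0$ are the corollas, so $\Phi_0(Z)=A$.

**Lemma 1.** *Composition in the prop $A\sqcup F_sZ$ induces an isomorphism $\coprod_{k\ge0}\Phi_k(Z)\to A\sqcup F_sZ$ in $\mathcal V^S$.*

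*Proof.* The map is natural in $A$, and both sides preserve reflexive coequalizers in $A$. So we may assume $A=FV$. By (1), the target in profile $r$ is the colimit of $V[K]\otimes Z^{\otimes\operatorname{ds}K}$ over marked graphs $K$ of profile $r$, with distinguished vertices of profile $s$, and strict isomorphisms.

The source is the colimit of $\bigl(\bigotimes_uV[H_u]\bigr)\otimes Z^{\otimes\operatorname{ds}G}$ over families $(G,(H_u))$. Here $G$ is reduced of profile $r$, and $H_u$ is an unmarked graph of profile $\partial u$ for each normal $u$. Isomorphisms of families preserve all listings except possibly the common listings of $u$ and the legs of $H_u$. The map is induced by substitution, which is an equivalence between these two groupoids, with inverse given by cutting. ∎

For a map $i:X\to Y$ and a finite set $D$, the iterated pushout product is
$$i^{\square D}:\ \operatorname*{colim}_{\varnothing\ne J\subseteq D}X^{\otimes J}\otimes Y^{\otimes(D\setminus J)}\longrightarrow Y^{\otimes D}.$$

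**Lemma 2.** *Let $P=A\sqcup_{F_sX}F_sY$ be the pushout defined by $i:X\to Y$ and $a:X\to A(s)$. In $\mathcal V^S$, the map $A\to P$ is the composite of a sequence $A=P_0\to P_1\to\cdots$ in which $P_{k-1}\to P_k$ is a pushout of*
$$\partial_!\bigl(G\mapsto A[G]\otimes i^{\square\operatorname{ds}G}\bigr),\qquad G\in\mathcal R_k.\tag{2}$$

*Proof.* The prop $P$ is the coequalizer of the maps
$$\alpha,\beta:\ A\sqcup F_s(X\sqcup Y)\rightrightarrows A\sqcup F_sY$$
that fix $A$ and $Y$ and are given on $X$ by $i$ and $a$, respectively. This coequalizer is reflexive, so it is computed in $\mathcal V^S$. By Lemma 1, the source of $\alpha$ and $\beta$ is assembled from the terms
$$T(G,J)=A[G]\otimes X^{\otimes J}\otimes Y^{\otimes(\operatorname{ds}G\setminus J)},\qquad J\subseteq\operatorname{ds}G .$$
On such a term, $\alpha$ applies $i$ at the vertices in $J$. The map $\beta$ *absorbs* these vertices: it applies $a$, declares them normal, cuts, and composes the pieces in $A$. The resulting reduced graph $G_J$ has $|J|$ fewer distinguished vertices.

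These rules define maps $\coprod_{n\le k}\Phi_n(X\sqcup Y)\rightrightarrows\coprod_{n\le k}\Phi_n(Y)$. Let $P_k$ be their coequalizer. Then $P_0=A$ and $\operatorname{colim}P_k=P$. Since $\alpha=\beta$ on terms with $J=\varnothing$, the object $P_k$ is the pushout of
$$\Phi_k(Y)\xleftarrow{\ \alpha\ }\partial_!\Bigl(G\mapsto\coprod_{J\ne\varnothing}T(G,J)\Bigr)\xrightarrow{\ \beta\ }P_{k-1}.\tag{3}$$

We claim that both maps factor through the epimorphism that replaces $\coprod_{J\ne\varnothing}$ by $\operatorname{colim}_{J\ne\varnothing}$. For $\alpha$ this is clear, and the induced map is (2).

For $\beta$, take $\varnothing\ne J\subseteq J'$. Let $t:T(G,J')\to T(G,J)$ apply $i$ at $J'\setminus J$, and let $w:T(G,J')\to T(G_J,J'\setminus J)$ absorb only $J$. Then $\beta t=\alpha w$, and $\beta w=\beta$ by associativity in $A$. As $G_J$ has fewer than $k$ distinguished vertices, $\alpha w=\beta w$ in $P_{k-1}$. Thus $\beta t=\beta$ in $P_{k-1}$, proving the claim.

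Cancelling a common epimorphism from the two legs of (3) does not change the pushout. ∎

## 3. The glued category

Let $L:\mathcal M\rightleftarrows\mathcal N:R$ be a weak symmetric monoidal Quillen pair, with both units cofibrant. Its Artin gluing $\mathcal C$ is the category of triples
$$X=(X_{\mathcal M},\ X_{\mathcal N},\ X_{\mathcal M}\to RX_{\mathcal N}).$$
Since $R$ is lax symmetric monoidal, $\mathcal C$ has a componentwise symmetric monoidal product, with structure map
$$X_{\mathcal M}\otimes Y_{\mathcal M}\to RX_{\mathcal N}\otimes RY_{\mathcal N}\to R(X_{\mathcal N}\otimes Y_{\mathcal N}).$$
Writing structure maps in the adjoint form $LX_{\mathcal M}\to X_{\mathcal N}$ shows that colimits are also componentwise. So $\mathcal C$ is a tensor category, and Lemma 2 applies to it.

Let $\Gamma$ be an essentially small groupoid. Call $X\in\mathcal C^\Gamma$ **good** if $X_{\mathcal M}\in\mathcal M^\Gamma$ and $X_{\mathcal N}\in\mathcal N^\Gamma$ are cofibrant and $LX_{\mathcal M}\to X_{\mathcal N}$ is a weak equivalence. A **good cofibration** is a map between good objects whose two components are cofibrations.

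**Lemma 3.**

(a) *Good cofibrations are closed under transfinite composition and under pushout along maps to good objects. Good objects are closed under retracts.*

(b) *Left Kan extension along a functor of groupoids preserves good objects and good cofibrations.*

(c) *In $\mathcal C$, the unit is good, tensor products of good objects are good, and pushout products of good cofibrations are good cofibrations.*

(d) *Let $W\in\mathcal C^\Gamma$ be good, and let $j$ be a map in $\mathcal C^\Gamma$ whose values are good cofibrations in $\mathcal C$. Then $W\otimes j$ is a good cofibration.*

*Proof.* The functor $L:\mathcal M^\Gamma\to\mathcal N^\Gamma$ is left Quillen. So for good $X$, the map $LX_{\mathcal M}\to X_{\mathcal N}$ is a weak equivalence between cofibrant objects.

(a) Apply the standard facts on spans and chains, and the retract axiom, in $\mathcal N^\Gamma$.

(b) Left Kan extension is left Quillen and commutes with $L$. Apply Ken Brown's lemma.

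(c) The unit is good by hypothesis. For good $X$ and $Y$, the structure map of $X\otimes Y$ is the composite of weak equivalences
$$L(X_{\mathcal M}\otimes Y_{\mathcal M})\to LX_{\mathcal M}\otimes LY_{\mathcal M}\to X_{\mathcal N}\otimes Y_{\mathcal N}.$$
The domain of a pushout product is then good by (a). The required cofibrations come from the pushout product axiom.

(d) The weak equivalence conditions are objectwise and follow from (c). The rest is [BM06, Lemma 2.5.2], whose proof we include. In either component, write $j:X\to Y$, and let $p:E\to B$ be a trivial fibration of $\Gamma$-diagrams. Lifting $W\otimes j$ against $p$ amounts to lifting $\varnothing\to W$ against
$$\operatorname{Hom}(Y,E)\to\operatorname{Hom}(X,E)\times_{\operatorname{Hom}(X,B)}\operatorname{Hom}(Y,B).$$
Internal homs over a groupoid are computed objectwise, so this map is a trivial fibration and the lift exists. The same argument applied to $\varnothing\to X$ shows that $W\otimes X$ is cofibrant. ∎

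## 4. The induction

A *cofibration* $A\to A'$ of props in $\mathcal M$ is a retract, under $A$, of a transfinite composite of pushouts of maps $F_si$, with $i$ a generating cofibration. These are the cofibrations of the transferred model structure when it exists.

**Theorem C.** *Let $\mathcal G$ be shrinkable, and let $L:\mathcal M\rightleftarrows\mathcal N:R$ be a weak symmetric monoidal Quillen pair between categories satisfying (H1) and (H2). Let $A$ and $B$ be $\Sigma$-cofibrant props in $\mathcal M$ and $\mathcal N$. Let $A\to RB$ be a map of props whose entrywise adjoint $LA\to B$ is a weak equivalence. For a cofibration $A\to A'$, put*
$$B'=B\sqcup_{L^{\mathcal G}A}L^{\mathcal G}A'.$$
*Then $A'$ and $B'$ are $\Sigma$-cofibrant, and $LA'\to B'$ is an entrywise weak equivalence.*

*Proof.* A prop in $\mathcal C$ is precisely a prop $P$ in $\mathcal M$, a prop $Q$ in $\mathcal N$, and a map of props $P\to RQ$, or equivalently $L^{\mathcal G}P\to Q$. Colimits of such props are componentwise. The hypothesis says that $\mathbf A=(A,B)$ is good in $\mathcal C^S$. We must show that $\mathbf A'=(A',B')$ is good.

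Projection to the $\mathcal M$-component has the left adjoint $\widehat X=(X,LX)$ on objects, and the left adjoint $\widetilde P=(P,L^{\mathcal G}P)$ on props. Comparing right adjoints gives $\widetilde{F_sX}=F_s\widehat X$. Moreover,
$$\mathbf A'=\mathbf A\sqcup_{\widetilde A}\widetilde{A'}.$$
Hence $\mathbf A'$ is a retract of a prop built from $\mathbf A$ by a transfinite sequence of pushouts of maps $F_s\widehat\imath$. Each $\widehat\imath$ is a good cofibration by (H1). Colimits of chains of props are entrywise. By Lemma 3(a), it therefore suffices to show that one such cell attachment to a good prop $\mathbf P$ is a good cofibration in $\mathcal C^S$.

The diagram $G\mapsto\mathbf P[G]$ on $\mathcal R_k$ is good: its components are cofibrant by (H2), and its structure map is a weak equivalence by Lemma 3(c). By parts (c), (d) and (b) of that lemma, in this order,
$$\partial_!\bigl(G\mapsto\mathbf P[G]\otimes\widehat\imath^{\ \square\operatorname{ds}G}\bigr)$$
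is a good cofibration. Lemmas 2 and 3(a) finish the proof. ∎

**Proof of Theorem A.** Take $L=R=\mathrm{id}$ in Theorem C. ∎

**Proof of Theorem B.** The pair $(L^{\mathcal G},R)$ is Quillen because $R$ preserves entrywise fibrations and trivial fibrations.

By (1), the initial prop in $\mathcal C$ has one copy of the unit for each vertexless graph. These graphs have profiles $(c;c)$ or $(\varnothing;\varnothing)$, which have no nontrivial automorphisms. So the initial prop is good by Lemma 3(b) and (c). Theorem C, with $A$ and $B$ initial, now shows that $LP\to L^{\mathcal G}P$ is an entrywise weak equivalence for every cofibrant prop $P$.

Let $Q$ be a fibrant prop in $\mathcal N$. A map $L^{\mathcal G}P\to Q$ is then a weak equivalence if and only if every $LP(r)\to Q(r)$ is. Since $(L,R)$ is a Quillen equivalence, this holds if and only if every $P(r)\to RQ(r)$ is a weak equivalence. ∎

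## 5. Complements on the hypotheses

The proofs above are complete and do not use this section. Here we justify the two claims made in §1 about shrinkability.

### 5.1. Theorem A needs the factors $H_u$ to lie in $\mathcal G$

Take two colors $a,b$, and all profiles with at most one input and at most one output. Call a vertex *special* if its profile is neither $(a;a)$ nor $(b;b)$. Let $\mathcal G$ consist of the directed paths that have no legs or have at most one special vertex. This is a pasting scheme closed under $G\mapsto G/E$. Rational chain complexes satisfy conditions 1–3 for every pasting scheme, and all props in them are $\Sigma$-cofibrant [HRY17].

Let $\Lambda=\mathbb Q[t]$. For a dg $\Lambda$-module $D$, let $A_D$ be the prop with
$$A_D(a;a)=\Lambda,\quad A_D(b;b)=\mathbb Q,\quad A_D(a;b)=\Lambda/t,\quad A_D(\varnothing;a)=D,$$
and all other entries zero. Freely adjoining a generator of profile $(b;\varnothing)$ is a cofibration. It adds $\mathbb Q$ in that profile and $\Lambda/t\otimes_\Lambda D$ in profile $(\varnothing;\varnothing)$.

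The functor $\Lambda/t\otimes_\Lambda-$ does not preserve the quasi-isomorphism $(\Lambda\xrightarrow{t}\Lambda)\to\Lambda/t$. So Theorem A fails for this $\mathcal G$.

### 5.2. Theorem B needs no shrinkability

We apply Theorem C to operads. This requires the following observation; compare [HRY16] for rooted trees.

**Lemma 4.** *If all graphs in $\mathcal G$ are trees, then (H1) implies (H2).*

*Proof.* We use a variant of [BM06, Lemma 2.5.3].

$(*)$ Let $N$ be normal in a finite group $H$. If $X\in\mathcal M^{H/N}$ is cofibrant and $Y\in\mathcal M^H$ is cofibrant in $\mathcal M^N$, then $X\otimes Y$ is cofibrant in $\mathcal M^H$.

Indeed, $H$-maps $X\otimes Y\to E$ are $H/N$-maps $X\to\operatorname{Hom}(Y,E)^N$. The functor $\operatorname{Hom}(Y,-)^N$ preserves trivial fibrations, since $Y\otimes-:\mathcal M\to\mathcal M^N$ preserves cofibrations by the proof of Lemma 3(d).

Let $G$ be a reduced tree and $\Gamma=\operatorname{Aut}_0G$. The group $\Gamma$ preserves the center of the tree and cannot reverse a directed edge, so it fixes a vertex. Measure distances from that vertex. Let $\Gamma_n$ be the normal subgroup fixing all flags of vertices at distance less than $n$. Let $W_n$ be the tensor product of the $A(\partial u)$ over normal vertices $u$ at distance $n$.

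The group $\Gamma_n$ fixes each vertex at distance $n$, and fixes the flags of the distinguished ones. Hence $\Gamma_n/\Gamma_{n+1}$ embeds in $\prod_u\operatorname{Aut}(\partial u)$. By $(*)$, the object $W_n$ is cofibrant for this product, and therefore for $\Gamma_n/\Gamma_{n+1}$. By $(*)$ and induction, $W_0\otimes\cdots\otimes W_n$ is cofibrant for $\Gamma/\Gamma_{n+1}$. For large $n$, this says that $A[G]$ is cofibrant for $\Gamma$. ∎

Thus Theorem C holds for categories, operads and dioperads under (H1) alone. For example, Theorem A holds for simplicial dioperads. We also recover a case of [WY19, Theorem 4.3.2].

**Proposition 5.** *Let $(L,R)$ be a weak symmetric monoidal Quillen pair between categories satisfying (H1). Let $O$ be a colored operad of sets whose images $O_{\mathcal M}$ and $O_{\mathcal N}$ are $\Sigma$-cofibrant, and let $L^O$ be the left adjoint of $R$ on $O$-algebras. Then $LP\to L^OP$ is an entrywise weak equivalence for every cofibrant $O$-algebra $P$.*

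*Proof.* Taking nullary operations, $Q\mapsto Q(0)$, is a functor from operads under $O_{\mathcal M}$ to $O$-algebras. Its left adjoint is the enveloping operad $\operatorname{Env}$, and $\operatorname{Env}(P)(0)=P$. These are purely categorical facts [BM09, §1; PS18, §4], and they also hold in $\mathcal N$.

By adjunction, $\operatorname{Env}$ takes cell attachments of algebras to attachments of nullary cells. So $O_{\mathcal M}\to\operatorname{Env}(P)$ is a cofibration of operads. The map $LO_{\mathcal M}\to O_{\mathcal N}$ is entrywise a coproduct of copies of $L\mathbb 1\to\mathbb 1$, hence a weak equivalence. Apply Theorem C to the scheme of rooted trees, using Lemma 4.

Maps from the resulting $B'$ to an operad $Q$ under $O_{\mathcal N}$ correspond to algebra maps $P\to RQ(0)$. Therefore $B'=\operatorname{Env}(L^OP)$. The nullary part of the weak equivalence $L\operatorname{Env}(P)\to B'$ is the required map. ∎

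Finally, let $\mathcal G$ be any pasting scheme satisfying conditions 1–3 in $\mathcal M$ and $\mathcal N$. Take $G\in\mathcal G$ with at least one vertex. Make all its vertices distinguished and insert one normal vertex in each edge, legs included. The resulting reduced graph $G^+$ lies in $\mathcal G$: substitute extended corollas, then substitute edges at the superfluous vertices.

For the initial prop $A$, the object $A[G^+]$ is the unit with trivial action. By condition 3, the unit is therefore cofibrant for the group of strict automorphisms of $G$. These groups are the stabilizers of the operations of $\mathsf{Op}^{\mathcal G}$ of positive arity, so this operad is $\Sigma$-cofibrant in both categories. Proposition 5 and the last paragraph of §4 give Theorem B for $\mathcal G$.
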